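\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cac}{\mathcal{C}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\proofname}{\normalfont\bfseries Proof}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Reeb eigenfunctions and the algebraic cone\\[2mm] of a CR-manifold}
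\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ornea and Verbitsky proved that a compact strictly pseudoconvex CR-manifold with a transversal circle action is Sasakian, embeds in an algebraic cone, and determines this embedding up to an automorphism. We give a short proof which treats all dimensions, and the sphere, at once. The coordinate ring of the cone is spanned by the CR-holomorphic eigenfunctions of a Reeb field. By the inverse function theorem, this ring is locally independent of the Reeb field, up to CR-automorphisms. Since the Reeb fields form a convex set, uniqueness follows. No theorem on the structure of the CR-automorphism group is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Embeddings into algebraic cones}

A Riemannian manifold is Sasakian if its metric cone is K\"ahler, with holomorphic dilatations. It is then a strictly pseudoconvex hypersurface in this cone. Different Sasakian metrics may induce the same CR-structure, and the subject of this paper is the theorem of \cite{OV07} that they all have the same cone, as an algebraic variety.

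Throughout, $M$ is a compact, connected, strictly pseudoconvex CR-manifold of dimension $2n+1\geq 3$.

\begin{definition}\label{cone}
An {\bf algebraic cone} is an irreducible normal affine variety $\cac\subset\C^N$, smooth outside of $0$ and invariant under an action
\[
t\cdot(z_1,\dots,z_N)=(t^{w_1}z_1,\dots,t^{w_N}z_N),\qquad t\in\C^*,
\]
with positive integer weights $w_a$. A {\bf conical embedding} of $M$ is a CR-embedding $j:M\to\cac\setminus0$ onto an $S^1$-invariant real hypersurface, such that the induced circle action on $M$ is transversal to the contact distribution.
\end{definition}

The closed cones of \cite[Definition 4.2]{OV07} are spectra of section rings, hence normal. A non-normal cone can be replaced by its normalization without changing $\cac\setminus 0$.

The next two statements contain Theorems 1.2, 1.3 and 1.11 of \cite{OV07}.

\begin{theorem}\label{A}
The following are equivalent.
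\begin{description}
\item[(i)] The CR-structure of $M$ is induced by a Sasakian metric.
\item[(ii)] There is a transversal CR-holomorphic circle action on $M$.
\item[(iii)] There is a transversal CR-holomorphic vector field on $M$.
\item[(iv)] $M$ is CR-isomorphic to the unit circle bundle in $L^*$, for a positive Hermitian line bundle $L$ on a projective orbifold.
\end{description}
Moreover, taking the Reeb field is a bijection from the Sasakian metrics inducing the CR-structure to the positive CR-holomorphic vector fields.
\end{theorem}

\begin{theorem}\label{B}
Let $\rho$ be a transversal CR-holomorphic circle action on $M$.
\begin{description}
\item[(a)] There is a conical embedding $j:M\to\cac$ inducing $\rho$ or its inverse.
\item[(b)] Let $j':M\to\cac'$ be any other conical embedding, inducing any circle action. Then
\[
j'=F\circ j\circ\phi
\]
for a CR-automorphism $\phi$ of $M$ and an algebraic isomorphism $F:\cac\to\cac'$ with $F(0)=0$. If the two circle actions commute, one can take $\phi=\Id$. If they coincide, then in addition $F$ is $\C^*$-equivariant.
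\item[(c)] For every Sasakian metric $g$ inducing the CR-structure, there is a CR-automorphism $\phi$ such that $j\circ\phi$ extends to a biholomorphism from the K\"ahler cone of $g$ to $\cac\setminus0$. Thus $g$ is induced by an automorphic (that is, dilatation-homogeneous) K\"ahler metric on $\cac\setminus 0$. If $\rho$ preserves the Reeb field of $g$, one can take $\phi=\Id$.
\end{description}
\end{theorem}

Theorem \ref{A} and Theorem \ref{B} (a) are proven in Subsection \ref{existence}, and the rest in Subsection \ref{uniqueness}. In Section \ref{sphere} we recover the classification of Sasakian metrics on the sphere, and discuss when $\phi$ can be omitted.

\subsection{Earlier proofs}

The proof in \cite{OV07} fills $M$ by a Stein variety, glues copies of the filling into a cone, and obtains algebraicity from Vaisman geometry. Uniqueness rests on Schoen's compactness theorem \cite{Sch}, through the invariant metric of Boyer, Galicki and Simanca \cite{BGS}. The sphere is handled separately, and dimension 3 is referred to Belgun's classification.

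The closest work is a recent paper of Ornea and Verbitsky \cite{OV26}. It builds the Sasakian metric directly from a vector field, and shows that the resulting K\"ahler cones are all biholomorphic. For commuting Reeb fields the biholomorphism is obtained by integrating a flow (compare \cite{ACL}). The general case is reduced to this one by three theorems: Tanaka's theorem that the CR-automorphisms form a Lie group, the conjugacy of maximal compact subgroups in a connected Lie group, and the conjugacy of maximal tori. That the algebraic structure of a cone is determined by its complex structure is a further theorem \cite{OV22}, which uses spectral theory of compact operators.

We keep the idea of comparing commuting fields, but compare rings of functions instead of complex manifolds. The commuting case then becomes simultaneous diagonalization (Lemma \ref{commute}), and the isomorphism $F$ is algebraic from the start. The three theorems of Lie theory are replaced by a Fourier expansion (Lemma \ref{finite}) and the connectedness of a convex set (Proposition \ref{key}). These steps are the simplification offered here. They have classical models: the expansion of vector fields on circular domains, as in \cite{KU}, and the connectedness proof of the conjugacy of Cartan subalgebras \cite[Chapter III]{Se}. Finite vectors are used to describe regular functions in \cite{OV22}.

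We claim no novelty for the existence statements, whose proofs are included for completeness. Proposition \ref{metric} is \cite[Theorem 3.2]{OV26} (see also \cite[Lemma 6.4]{BGS}), Lemma \ref{circle} goes back to Rukimbira \cite{Ru}, and Subsection \ref{existence} follows Grauert \cite{G} and van Coevering \cite[Section 3]{vC}. Apart from textbook facts, the only result we quote for Theorems \ref{A} and \ref{B} is Grauert's contraction theorem, which is used to construct the cone. Some such input is unavoidable, because Theorem \ref{A} contains the Kodaira embedding theorem.

\section{Positive vector fields and Sasakian geometry}

\subsection{CR-holomorphic vector fields}

Let $H\subset TM$ be the contact distribution and $I$ its complex structure, so that $H\otimes\C=H^{1,0}\oplus H^{0,1}$. Strict pseudoconvexity provides a 1-form $\alpha$ with kernel $H$ such that $d\alpha(u,Iu)>0$ for all non-zero $u\in H$. It is unique up to a positive factor.

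\begin{definition}
A real vector field $v$ is {\bf CR-holomorphic} if its flow preserves $(H,I)$; equivalently, if $[v,\cdot]$ preserves the sections of $H^{0,1}$. We denote the Lie algebra of these fields by $\g$. A {\bf positive field} is an element $\xi\in\g$ with $\alpha(\xi)>0$ everywhere. It is {\bf periodic} if its flow has period $2\pi$.
\end{definition}

The positive fields form a convex set, preserved by CR-automorphisms. Since $M$ is connected, a transversal element of $\g$ is positive up to sign. Elements of $\g$ act on CR-holomorphic functions, that is, on smooth functions annihilated by $H^{0,1}$.

\subsection{The K\"ahler cone of a positive field}

We write the metric cone of $(M,g)$ as $M\times\R$ with the metric $e^{2s}(ds^2+g)$, and identify $M$ with $M\times\{0\}$. In the Sasakian case, with complex structure $J$ on the cone, the {\bf Reeb field} is $J\partial_s$. Our convention is $d^cf=-df\circ J$.

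\begin{proposition}\label{metric}
Each positive field $\xi$ is the Reeb field of a unique Sasakian metric $g_\xi$ inducing $(H,I)$. Every Sasakian metric inducing $(H,I)$ equals $g_\xi$ for exactly one positive field $\xi$.
\end{proposition}

\begin{proof}
Put $\eta=\alpha/\alpha(\xi)$. The flow of $\xi$ preserves $H$ and $\xi$, hence $\eta$, and therefore $d\eta(\xi,\cdot)=0$. Define $J$ on $M\times\R$ by $J|_H=I$ and $J\partial_s=\xi$. The bundle
\[
T^{0,1}=H^{0,1}\oplus\C\,(\partial_s+i\xi)
\]
is involutive, so $J$ is integrable. We have $d^cs=\eta$, and
\begin{equation}\label{omega}
\omega=\tfrac14dd^ce^{2s}=\tfrac12d(e^{2s}\eta)=e^{2s}\left(ds\wedge\eta+\tfrac12d\eta\right)
\end{equation}
is the K\"ahler form of $e^{2s}(ds^2+g_\xi)$, where $g_\xi=\eta^2+\frac12d\eta(\cdot,I\cdot)$ and $I\xi:=0$.

Conversely, let $g$ be a Sasakian metric inducing $(H,I)$, with K\"ahler form $\omega$ on its cone. The field $\xi=J\partial_s$ is holomorphic, independent of $s$ and tangent to $M$, so $\xi\in\g$. It is a unit normal to $H$. Put $\eta=g(\xi,\cdot)$. Then $\omega(\partial_s,\cdot)=e^{2s}\eta$ and $\Lie_{\partial_s}\omega=2\omega$, so Cartan's formula gives $\omega=\frac12d(e^{2s}\eta)$. Hence $\xi$ is positive and $g=g_\xi$. Finally, $g$ determines $\xi$ as the positive unit normal to $H$.
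\end{proof}

We denote the complex manifold $(M\times\R,J)$ by $Y_\xi$.

\begin{lemma}\label{circle}
Every positive field $\xi$ commutes with a periodic positive field.
\end{lemma}

\begin{proof}
The flow of $\xi$ preserves $g_\xi$. Its closure in the compact Lie group of isometries is a torus of CR-automorphisms. In the Lie algebra of this torus, the vectors tangent to circle subgroups are dense, and positivity is an open condition. Take a positive one and rescale it.
\end{proof}

\section{Algebraic cones and eigenfunctions}

\subsection{Eigenfunctions of a positive field}

\begin{definition}
For a positive field $\xi$ and $\lambda\in\R$, let $E_\lambda(\xi)$ be the space of CR-holomorphic functions $f$ with $\xi f=i\lambda f$. Put
\[
\m(\xi)=\bigoplus_{\lambda>0}E_\lambda(\xi),\qquad R(\xi)=\C\oplus\m(\xi).
\]
\end{definition}

Then $R(\xi)$ is a subalgebra of $C^\infty(M,\C)$, and $\m(\phi^*\xi)=\phi^*\m(\xi)$ for each CR-automorphism $\phi$. The formula for $T^{0,1}$ shows that $f\in E_\lambda(\xi)$ if and only if
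\[
\hat f(x,s):=e^{\lambda s}f(x)
\]
is holomorphic on $Y_\xi$.

\begin{lemma}\label{eigen}
Each $E_\lambda(\xi)$ is finite-dimensional. Moreover, $E_0(\xi)=\C$, and $E_\lambda(\xi)=0$ for $\lambda<0$.
\end{lemma}

\begin{proof}
By Montel's theorem applied to the functions $\hat f$, the unit ball of $E_\lambda(\xi)$ in the sup-norm is compact. This gives finite dimension. Let $f\in E_\lambda(\xi)$ be non-zero. The function $\log|f|=\log|\hat f|-\lambda s$ has a maximum on $Y_\xi$, and there
\[
0\geq dd^c\log|f|\,(u,Iu)=-\lambda\,d\eta(u,Iu),\qquad u\in H.
\]
Hence $\lambda\geq0$. If $\lambda=0$, then $\hat f$ is constant by the maximum principle.
\end{proof}

\begin{lemma}\label{commute}
If positive fields $\xi$ and $\xi'$ commute, then each $E_\lambda(\xi)$ has a basis of eigenfunctions of $\xi'$, and $\m(\xi)=\m(\xi')$.
\end{lemma}

\begin{proof}
The flow of $\xi'$ acts on the finite-dimensional space $E_\lambda(\xi)$ preserving the sup-norm. So $\xi'$ is diagonalizable there, with imaginary eigenvalues. For $\lambda>0$ its eigenvectors are non-constant, and lie in $\m(\xi')$ by Lemma \ref{eigen}. Thus $\m(\xi)\subset\m(\xi')$, and equality follows by symmetry.
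\end{proof}

\subsection{The coordinate ring of a cone}

\begin{lemma}\label{extend}
Let $j=(f_1,\dots,f_N):M\to\cac\setminus0$ be a CR-embedding onto a real hypersurface in an algebraic cone. Suppose that $f_a\in E_{\lambda_a}(\xi)$ for a positive field $\xi$ and real numbers $\lambda_a>0$. Then $\hat\jmath=(\hat f_1,\dots,\hat f_N)$ is a biholomorphism from $Y_\xi$ to $\cac\setminus0$.
\end{lemma}

\begin{proof}
A polynomial vanishing on $\cac$ pulls back to a holomorphic function vanishing on the hypersurface $M\subset Y_\xi$, hence everywhere. So $\hat\jmath$ takes values in $\cac\setminus0$. It embeds each slice $M\times\{s\}$, so the kernel of $d\hat\jmath$ is a complex space of real dimension at most 1. Therefore $\hat\jmath$ is a local biholomorphism. It is proper because all $\lambda_a>0$, so it is a finite covering of the connected manifold $\cac\setminus0$.

Distinct points of a fibre have distinct coordinates $s$. Consequently, the points which have the largest $s$ in their fibre form an open and closed subset of $Y_\xi$. Since $Y_\xi$ is connected, each fibre is a single point.
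\end{proof}

\begin{proposition}\label{ring}
Let $j:M\to\cac$ be a conical embedding, and $\zeta$ the generator of the induced circle action. Then $\zeta$ is positive, and $j^*$ is a graded isomorphism from the coordinate ring $\C[\cac]$ to $R(\zeta)$. It takes the ideal of the origin to $\m(\zeta)$.
\end{proposition}

\begin{proof}
The components of $j$ satisfy $\zeta f_a=iw_af_a$ with $w_a>0$. By Lemma \ref{eigen}, $-\zeta$ cannot be positive, so $\zeta$ is. Lemma \ref{extend} identifies $Y_\zeta$ with $\cac\setminus0$. The eigenvalues $k$ of $-i\zeta$ are integers, and $E_k(\zeta)$ becomes the space of holomorphic functions on $\cac\setminus0$ which are homogeneous of degree $k$.

For $k\geq 0$ such a function is bounded near $0$, and extends over $0$ by normality. Near $0$ it is then the restriction of a power series on $\C^N$. By homogeneity it equals the part of this series of weighted degree $k$, which is a polynomial. So $j^*$ is bijective in each degree.
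\end{proof}

\section{Existence and uniqueness of the embedding}

\subsection{Construction of the cone}\label{existence}

We use the following form of the solution of the Levi problem.

\begin{theorem}[Grauert \cite{G}, Narasimhan \cite{N}]\label{grauert}
Let $W$ be a normal complex space, and $X\subset W$ a compact connected analytic subset of positive dimension. Suppose that a proper continuous function $W\to[0,\infty)$ vanishes exactly on $X$ and is strictly plurisubharmonic outside of $X$. Then there is a proper holomorphic map onto a normal Stein space $V$ which takes $X$ to a point $o$ and $W\setminus X$ biholomorphically to $V\setminus o$.
\end{theorem}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{B} (a)]
Inverting $\rho$ if necessary, we assume that its generator $\zeta$ is positive. We may also assume that $\rho$ is effective: otherwise divide by its finite kernel, and multiply the resulting weights by the order of the kernel.

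The fields $\partial_s$ and $\zeta=J\partial_s$ generate a proper holomorphic $\C^*$-action on $Y=Y_\zeta$ with finite stabilizers. Linearizing a stabilizer $\Gamma$, choose a small $\Gamma$-invariant holomorphic $n$-ball $U$ transversal to the orbit. Then $(U\times\C^*)/\Gamma$ is a neighbourhood of this orbit. So $X=Y/\C^*$ is a compact complex orbifold, and the charts $(U\times\C)/\Gamma$ glue to the total space $W=Y\cup X$ of an orbifold line bundle $L^*$. In these charts $e^{2s}=h(u)|t|^2$, and $dd^c\log h=2d\eta|_U$ is positive. Thus $e^{2s}$ is a Hermitian metric on $L^*$, its unit circle bundle is $M$, and $L$ is positive.

The space $W$ has quotient singularities, so it is normal. By \eqref{omega}, Theorem \ref{grauert} applies to the function $e^{2s}$, and gives a normal Stein space $V=Y\cup\{o\}$. Taylor expansion along the fibres of $L^*$ writes every $f\in\calo(V)$ as a locally uniformly convergent sum of homogeneous holomorphic functions of degrees $k\geq0$, the term of degree $0$ being $f(o)$. Since $V$ is Stein, the map from $\calo(V)$ to the finite-dimensional space $\calo_{V,o}/\m_o^2$ is surjective, and it is continuous (see \cite{GR}). Hence there are homogeneous functions $z_1,\dots,z_N$ of positive degrees which span $\m_o/\m_o^2$.

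The equivariant map $z:V\to\C^N$ is an embedding near $o$. The action shrinks any compact set into any neighbourhood of $o$, so $z$ is an injective immersion. In particular, it has no zeros on $M$, and by homogeneity it is proper. Its image $\cac$ is thus an invariant analytic subset isomorphic to $V$. If an entire function vanishes on $\cac$, so do its weighted homogeneous components, which are polynomials. Therefore $\cac$ is an algebraic cone, and $j=z|_M$ is a conical embedding inducing $\rho$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{A}]
Proposition \ref{metric} gives the bijection and (i) $\Leftrightarrow$ (iii). Lemma \ref{circle} gives (iii) $\Rightarrow$ (ii). The preceding proof gives (ii) $\Rightarrow$ (iv), because $X=(\cac\setminus0)/\C^*$ is a subvariety of a weighted projective space. For (iv) $\Rightarrow$ (iii), take the field which rotates the fibres.
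\end{proof}

\subsection{Independence of the Reeb field}\label{uniqueness}

In this subsection $M$ satisfies the conditions of Theorem \ref{A}.

\begin{lemma}\label{finite}
The Lie algebra $\g$ is finite-dimensional.
\end{lemma}

\begin{proof}
Fix a conical embedding $j=(f_1,\dots,f_N)$, with weights $w_a$ and generator $\zeta$. Under the circle action, each element of $\g\otimes\C$ is the sum of a Fourier series with terms in the spaces
\[
\g_k=\{v\in\g\otimes\C\ |\ [\zeta,v]=ikv\},\qquad k\in\mathbb Z.
\]
Consider the linear map
\[
\g_k\longrightarrow\bigoplus_aE_{w_a+k}(\zeta),\qquad v\mapsto(vf_1,\dots,vf_N).
\]
It is injective. Indeed, if all $vf_a$ vanish, then $v$ has type $(0,1)$ in $Y_\zeta$, because $\hat\jmath$ is a holomorphic immersion. Being tangent to $M$, it is a section of $H^{0,1}$. So its real and imaginary parts are elements of $\g$ tangent to $H$. Such an element $u$ satisfies $d\alpha(u,u')=-\alpha([u,u'])=0$ for all sections $u'$ of $H$, hence $u=0$.

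By Lemma \ref{eigen}, each $\g_k$ is finite-dimensional, and $\g_k=0$ for $k<-\max w_a$. Complex conjugation exchanges $\g_k$ and $\g_{-k}$, so also $\g_k=0$ for $k>\max w_a$.
\end{proof}

\begin{proposition}\label{key}
For any positive fields $\xi$ and $\xi'$, there is a CR-automorphism $\phi$ with $\m(\xi')=\phi^*\m(\xi)$.
\end{proposition}

\begin{proof}
The existence of such a $\phi$ is an equivalence relation on the set of positive fields. This set is convex, hence connected, so it suffices to show that the class of each $\xi$ contains all positive fields close to $\xi$.

Let $\z\subset\g$ be the centralizer of $\xi$. Since $\xi$ is a Killing field of $g_\xi$, the operator $\ad\xi$ is skew-symmetric for the $L^2$-product on $\g$. Therefore $\g=[\g,\xi]\oplus\z$. Denote by $\phi_v$ the time-one flow of $v\in\g$, and consider the map
\[
\g\times\z\longrightarrow\g,\qquad(v,u)\mapsto e^{\ad v}u=\phi_v^*u.
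\]
Its differential at $(0,\xi)$ is $(v,u)\mapsto[v,\xi]+u$, which is surjective. So every positive field $\xi'$ close to $\xi$ equals $\phi_v^*u$ for some $v\in\g$ and $u\in\z$. The field $u$ is then positive and commutes with $\xi$. By Lemma \ref{commute},
\[
\m(\xi')=\phi_v^*\m(u)=\phi_v^*\m(\xi).\qedhere
\]
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{B} (b)]
Let $\zeta,\zeta'$ generate the two circle actions, and choose $\phi$ with $\m(\zeta')=\phi^*\m(\zeta)$. If the actions commute, Lemma \ref{commute} allows $\phi=\Id$. By Proposition \ref{ring}, the maps
\[
\C[\cac]\xrightarrow{\ (j\circ\phi)^*\ }R(\zeta')\xleftarrow{\ j'^*\ }\C[\cac']
\]
are isomorphisms, and both take the ideal of the origin to $\m(\zeta')$. The resulting isomorphism $F:\cac\to\cac'$ satisfies $F\circ j\circ\phi=j'$ and $F(0)=0$. If $\zeta=\zeta'$ and $\phi=\Id$, both maps are graded, so $F$ is equivariant.
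\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{B} (c)]
Write $g=g_\xi$. Take a periodic positive field $\zeta'$ commuting with $\xi$, and a conical embedding $j':M\to\cac'$ with generator $\zeta'$. If $\rho$ preserves $\xi$, take $j'=j$. By Proposition \ref{ring} and Lemma \ref{commute}, the algebra $\C[\cac']\cong R(\zeta')$ has finitely many homogeneous generators of positive degree which are eigenfunctions of $\xi$. They lie in spaces $E_{\lambda_a}(\xi)$ with $\lambda_a>0$, by Lemma \ref{eigen}. Use them as coordinates on $\cac'$. Lemma \ref{extend} then extends $j'$ to a biholomorphism $Y_\xi\to\cac'\setminus0$. Composing it with the map $F^{-1}$ from (b), we obtain the required extension of $j\circ\phi$. It carries the homogeneous K\"ahler form \eqref{omega} to $\cac\setminus0$.
\end{proof}

\section{The standard sphere}\label{sphere}

The sphere required no special treatment above. Its Sasakian metrics, classified in \cite{BGS} and \cite[Subsection 6.2]{OV07}, can be read off from Proposition \ref{key}.

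\begin{corollary}
Up to CR-automorphisms, the Sasakian metrics on the standard CR-sphere $S^{2n+1}\subset\C^{n+1}$ correspond bijectively to unordered $(n+1)$-tuples of positive numbers $\lambda_a$. The associated Reeb flow is $z_a\mapsto e^{i\lambda_at}z_a$.
\end{corollary}

\begin{proof}
Each of these flows is generated by a positive field. Conversely, let $\xi$ be positive. The inclusion of the sphere is a conical embedding, so after a CR-automorphism $\m(\xi)$ consists of the polynomials vanishing at $0$. The flow of $\xi$ preserves $\m(\xi)$, and therefore extends to polynomial automorphisms of $\C^{n+1}$ fixing $0$ and preserving the ball. These are unitary by H.~Cartan's theorem, so the flow can be diagonalized. The numbers $\lambda_a$ are positive by Lemma \ref{eigen}. They are invariants, being the eigenvalues of $-i\xi$ on $\m(\xi)/\m(\xi)^2$.
\end{proof}

\begin{remark}
On the sphere, $\phi$ cannot be omitted from Theorem \ref{B} (b). An automorphism of the ball which moves $0$ restricts to a conical embedding of the sphere, and it has poles in $\C^{n+1}$. For any other $M$ one can take $\phi=\Id$, by the averaging argument of \cite{BGS}. Indeed, the CR-automorphism group of $M$ is then compact \cite{Sch}, so averaging gives a positive field $\xi_0$ commuting with all of $\g$. By Lemma \ref{commute}, $\m(\xi)=\m(\xi_0)$ for every positive field $\xi$. This remark is the only place where \cite{Sch} is used, and Theorems \ref{A} and \ref{B} do not depend on it.
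\end{remark}

{\small
\begin{thebibliography}{OV07}

\bibitem[ACL]{ACL} V. Apostolov, D. M. J. Calderbank, E. Legendre, {\em Weighted K-stability of polarized varieties and extremality of Sasaki manifolds}, arXiv:2012.08628.

\bibitem[BGS]{BGS} C. P. Boyer, K. Galicki, S. R. Simanca, {\em Canonical Sasakian metrics}, Comm. Math. Phys. {\bf 279} (2008), 705--733.

\bibitem[vC]{vC} C. van Coevering, {\em Examples of asymptotically conical Ricci-flat K\"ahler manifolds}, Math. Z. {\bf 267} (2011), 465--496.

\bibitem[G]{G} H. Grauert, {\em \"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. {\bf 146} (1962), 331--368.

\bibitem[GR]{GR} H. Grauert, R. Remmert, {\em Theory of Stein spaces}, Springer, 1979.

\bibitem[KU]{KU} W. Kaup, H. Upmeier, {\em Banach spaces with biholomorphically equivalent unit balls are isomorphic}, Proc. Amer. Math. Soc. {\bf 58} (1976), 129--133.

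\bibitem[N]{N} R. Narasimhan, {\em The Levi problem for complex spaces II}, Math. Ann. {\bf 146} (1962), 195--216.

\bibitem[OV07]{OV07} L. Ornea, M. Verbitsky, {\em Sasakian structures on CR-manifolds}, Geom. Dedicata {\bf 125} (2007), 159--173; arXiv:math/0606136.

\bibitem[OV22]{OV22} L. Ornea, M. Verbitsky, {\em Algebraic cones of LCK manifolds with potential}, arXiv:2208.05833.

\bibitem[OV26]{OV26} L. Ornea, M. Verbitsky, {\em Sasakian structures on non-compact CR manifolds}, arXiv:2612.00119.

\bibitem[Ru]{Ru} P. Rukimbira, {\em Chern--Hamilton's conjecture and K-contactness}, Houston J. Math. {\bf 21} (1995), 709--718.

\bibitem[Sch]{Sch} R. Schoen, {\em On the conformal and CR automorphism groups}, Geom. Funct. Anal. {\bf 5} (1995), 464--481.

\bibitem[Se]{Se} J.-P. Serre, {\em Complex semisimple Lie algebras}, Springer, 1987.

\end{thebibliography}
}

\end{document}
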